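# The Gasper–Schlosser summation from the symmetry of second-order theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gasper and Schlosser derived their general indefinite summation for multibasic theta hypergeometric series from the Frenkel–Turaev ${}_{12}V_{11}$ transformation. We prove it directly from the product defining the theta function. The identity behind the summation says that $F(a)=F(\kappa/a)$ for one explicit theta function $F$ of order two, and this symmetry can be read off from a two-term recurrence for its Laurent coefficients. No addition, summation or transformation formula is used. In particular, Weierstrass' three-term identity is a corollary, not an input.

## 1. The theorem and earlier proofs

For $|p|<1$ and $x\in\mathbb C^*=\mathbb C\setminus\{0\}$, put
$$
\theta(x)=\prod_{j\ge0}(1-xp^j)(1-p^{j+1}/x),\qquad
\theta(x_1,\dots,x_r)=\theta(x_1)\cdots\theta(x_r).
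$$
We write $a/bc$ for $a/(bc)$. We need only the following facts, all immediate from the product. The function $\theta$ is holomorphic on $\mathbb C^*$ and continuous in $p$. For $p\neq0$ its zeros are the points $p^j$ ($j\in\mathbb Z$), they are simple, and
$$
\theta(px)=\theta(1/x)=-\theta(x)/x. \tag{1}
$$
The second equality also holds for $p=0$, where $\theta(x)=1-x$.

For nonzero $a,b,\dots,g$ with $a^3=bcdefg$, set $\lambda=a^2/bcd=efg/a$ and
$$
z=\frac{\theta(b,c,d,e,f,g)}{\theta(a/b,a/c,a/d,a/e,a/f,a/g)},
$$
$$
T=\frac{\theta(a,\,a/ef,\,\lambda/e,\,\lambda/f)}{\theta(\lambda/ef,\,\lambda,\,a/f,\,a/e)}
\left[1-\frac{\theta(a/cd,a/bd,a/bc,e,f,g)}{\theta(a/b,a/c,a/d,\lambda/e,\lambda/f,\lambda/g)}\right].
$$

The paper [GS] has no numbered theorems. Its main result is formula (3.5), the source of its multibasic summations, transformations and expansions.

**Theorem (Gasper–Schlosser).** *Let $|p|<1$, and let $a_k,b_k,\dots,g_k$ ($k\in\mathbb Z$) be any nonzero complex numbers with $a_k^3=b_kc_kd_ke_kf_kg_k$. Let $z_k$ and $T_k$ be the corresponding values of $z$ and $T$, and put $U_n=\prod_{k=0}^{n-1}z_k$. Then for all integers $m,n$, whenever the terms are defined,*
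$$
\sum_{k=-m}^{n}T_kU_k=U_{-m}-U_{n+1}. \tag{2}
$$

As usual, $U_n=(z_n\cdots z_{-1})^{-1}$ for $n<0$, and $\sum_{k=i}^{j}=-\sum_{k=j+1}^{i-1}$ for $j<i-1$. The case $a_k=c_kd_k$ is Warnaar's summation [W, (3.2)]. For $p=0$ that case is due to Macdonald [BM, Theorem 2.27].

### Earlier proofs

The sum telescopes once one knows the four-term identity
$$
1-z=T, \tag{3}
$$
so this identity contains all the difficulty. I know of three routes to it.

1. Gasper and Schlosser take the case $n=1$ of the Frenkel–Turaev transformation [FT]. That transformation was first proved using elliptic $6j$-symbols and cusp forms. The usual elementary proof starts from Weierstrass' identity, obtains the ${}_{10}V_9$ summation by induction, and then rearranges a double sum; see [GR, §§11.4–11.5].

2. Koornwinder [K, Appendix], following a referee's suggestion, obtains (3) from Bailey's nonterminating four-term ${}_{10}\phi_9$ transformation. He also shows that (3) is not a relabelling of Slater's four-term identity [GR, Exercise 5.22].

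3. The shortest route keeps only what is needed from the first. One proves Weierstrass' identity by Liouville's theorem, as in [K, §4] or [R, §1.4]. One then writes $z=X/Y$, where
$$
X=\frac{\theta(b,c,d,\lambda)}{\theta(a/b,a/c,a/d,a/\lambda)},\qquad
Y=\frac{\theta(a/e,a/f,a/g,\lambda)}{\theta(e,f,g,a/\lambda)},
$$
applies Weierstrass' identity to both $1-X$ and $1-Y$, and recombines the results. Such splittings belong to the summation-by-parts method of Chu and Jia [CJ]. A recent instance is Maesaka's contiguous relation [M, Theorem 3.1], whose one-term case becomes (3) as $q\to1$.

### What is new

The theorem is not new, and the lemma below is classical (compare [R, §1.4]). The contribution is the observation that (3) is a single instance of that lemma. I have not found this in the literature.

The resulting proof of the whole theorem is about as long as the proof of Weierstrass' identity, which is only the first step of route 3. That step alone checks three zeros and uses generic parameters and Liouville's theorem. Here we check one evident zero. There is no genericity assumption, no constant to determine, and no intermediate theta identity to apply.

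## 2. The proof

**Lemma.** *Let $p,\kappa\ne0$. If $F$ is holomorphic on $\mathbb C^*$ and $px^2F(px)=\kappa F(x)$, then $F(\kappa/x)=F(x)$.*

*Proof.* Write $F(x)=\sum_{n\in\mathbb Z}\phi_nx^n$. Comparing coefficients of $x^{j+1}$ gives $\kappa\phi_{j+1}=p^j\phi_{j-1}$. For $n\ge1$, apply this successively with $j=n-1,n-3,\dots,1-n$. These $n$ exponents sum to zero, so $\kappa^n\phi_n=\phi_{-n}$. This relation therefore holds for every integer $n$, which is the assertion. ∎

*Proof of the theorem.* Suppose first that $p\neq0$. Put $\kappa=efg=a^3/bcd=a\lambda$ and
$$
N(x)=\theta\Big(\frac ab,\frac ac,\frac ad,\frac xe,\frac xf,\frac xg\Big)
-\theta\Big(\frac{bx}a,\frac{cx}a,\frac{dx}a,e,f,g\Big).
$$

By (1), replacing $x$ by $px$ multiplies each of the two terms by $-\kappa/x^3$. At $x=1$, the six arguments of the first term are the reciprocals of those of the second, and their product is $1$. So (1) gives $N(1)=0$, and hence $N(p^j)=0$ for all integers $j$. Therefore
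$$
N(x)=x\,\theta(x)F(x)
$$
with $F$ holomorphic on $\mathbb C^*$.

Replacing $x$ by $px$ multiplies $x\theta(x)$ by $-p/x$, so $px^2F(px)=\kappa F(x)$. The lemma gives $F(a)=F(\lambda)$, whence $\lambda\theta(\lambda)N(a)=a\theta(a)N(\lambda)$. Written out, this is
$$
\begin{aligned}
&\lambda\theta(\lambda)\big[\theta(a/b,a/c,a/d,a/e,a/f,a/g)-\theta(b,c,d,e,f,g)\big]\\
&\quad=a\theta(a)\big[\theta(a/b,a/c,a/d,\lambda/e,\lambda/f,\lambda/g)-\theta(a/cd,a/bd,a/bc,e,f,g)\big].
\end{aligned}\tag{4}
$$
By continuity, (4) also holds for $p=0$.

Divide (4) by $\lambda\theta(\lambda,a/b,\dots,a/g)$. The left side becomes $1-z$. The right side becomes $T$, because by (1)
$$
\frac{a\,\theta(\lambda/g)}{\lambda\,\theta(a/g)}
=\frac{\theta(g/\lambda)}{\theta(g/a)}
=\frac{\theta(a/ef)}{\theta(\lambda/ef)}.
$$
Thus $T_kU_k=(1-z_k)U_k=U_k-U_{k+1}$, and summing over $k$ gives (2). ∎

The proof also explains Bailey's substitution $(a,b,c,d)\mapsto(\lambda,\lambda b/a,\lambda c/a,\lambda d/a)$, which exchanges the two brackets in (4). When $b/a,c/a,d/a,e,f,g$ are held fixed, it is the reflection $a\mapsto\kappa/a$.

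## 3. The other principal formulas

The proof of the theorem is complete. For convenience, this section shows how the other principal formulas of [GS] follow without any outside identity. These deductions are essentially those of [GS] and [G], and I claim no novelty for them.

Write $(x;q)_n=\prod_{k=0}^{n-1}\theta(xq^k)$, with the same convention for $n<0$ as above. Several arguments denote a product. Parameters are assumed to be such that the denominators are nonzero. We use the following consequence of (1).

**Inversion rule.** If $x_1\cdots x_r=y_1\cdots y_r$, then $\theta(x_1,\dots,x_r)/\theta(y_1,\dots,y_r)$ is unchanged when all its arguments are inverted.

### 3.1. The multibasic summation

Let $a^3=bcdefg$ and $w^3=qrstuv$, and take
$$
(a_k,b_k,c_k,d_k,e_k,f_k,g_k)=(aw^k,bq^k,cr^k,ds^k,et^k,fu^k,gv^k).
$$
Let $(y,\rho)$ run over the six pairs $(b,q),(c,r),\dots,(g,v)$. Then
$$
U_n=\prod_{(y,\rho)}\frac{(y;\rho)_n}{(a/y;w/\rho)_n},\qquad
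U_{-m}=\prod_{(y,\rho)}\frac{(yw/a\rho;w/\rho)_m}{(\rho/y;\rho)_m},
$$
the second by the inversion rule. So (2) becomes the multibasic summation [GS, (3.7)].

Whenever $U_n$ has limits as $n\to\pm\infty$, we may let $m,n\to\infty$ in (2). This gives the bilateral sums [GS, (3.8), (3.10)].

### 3.2. Weierstrass' identity

Put $d=a/c$ in (4). Then $\lambda=a/b$ and $befg=a^2$, and the last term vanishes. Cancelling $\lambda\theta(a/b,c,d)$, and using continuity where this factor is zero, we get
$$
\theta(a/b,a/e,a/f,a/g)-\theta(b,e,f,g)=b\,\theta(a,a/be,a/bf,a/bg).
$$
Renaming $a/b,a/e,a/f,a/g$ as $b,c,d,e$ gives Weierstrass' identity in the form
$$
\theta(b,c,d,e)-\theta(a/b,a/c,a/d,a/e)=\frac ab\,\theta(a,bc/a,bd/a,be/a),
\qquad bcde=a^2. \tag{5}
$$

### 3.3. Transformations

If sequences $t_k,t_k'$ ($k\ge0$) have partial sums $S_n,S_n'$, then
$$
\sum_{k=0}^n t_kS'_{n-k}=\sum_{j+k\le n}t_kt'_j=\sum_{k=0}^n t'_kS_{n-k}. \tag{6}
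$$
By the theorem, we may take $t_k=T_kU_k$ and $S_n=1-U_{n+1}$. We may choose $t'_k$ in the same way, with independent parameters and an independent nome. The case $a_k=c_kd_k$ in both families is the general transformation [GS, (3.20)].

For the split-poised transformation displayed in the introduction of [GS], take
$$
t_k=\frac{\theta(aq^{2k})}{\theta(a)}\frac{(a,b,c,a/bc;q)_k}{(q,aq/b,aq/c,bcq;q)_k}\,q^k,
\qquad
S_n=\frac{(aq,bq,cq,aq/bc;q)_n}{(q,aq/b,aq/c,bcq;q)_n}.
$$
Identity (5), with $aq^{2k}$ in the role of $a$, gives
$$
\theta(aq^k,bq^k,cq^k,aq^k/bc)-\theta(q^k,aq^k/b,aq^k/c,bcq^k)=q^k\theta(aq^{2k},b,c,a/bc).
$$
This says that $S_k-S_{k-1}=t_k$ for $k\ge1$, and clearly $S_0=t_0$. By the inversion rule,
$$
\frac{S_{n-k}}{S_n}=\frac{(q^{-n},\,b/aq^n,\,c/aq^n,\,1/bcq^n;q)_k}{(1/aq^n,\,1/bq^n,\,1/cq^n,\,bc/aq^n;q)_k}.
$$
Let primes denote the replacement of $a,b,c$ by $A,B,C$. Dividing (6) by $S'_n$ gives
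$$
\sum_{k=0}^n t_k\frac{S'_{n-k}}{S'_n}=\frac{S_n}{S'_n}\sum_{k=0}^n t'_k\frac{S_{n-k}}{S_n}.
$$
This is [GS, (3.24)], which is the ${}_{12}E_{11}$ transformation [GS, (1.1)] written out.

### 3.4. The expansion formula

Fix integers $0\le j\le L$. For $j\le n\le L$, put $k=L-n$ and $\mu=\gamma/\sigma$, and define
$$
\Delta_n=q^{n-j}\,\theta\big(\gamma(rst/q)^n,\ \sigma(r/q)^n,\ s^{n-L}q^{j-n},\ \mu s^Lt^nq^{j-n}\big),
$$
$$
\begin{aligned}
M_n={}&(-1)^nq^{\,j+\binom n2+n(j-L)}\Big(\frac sq\Big)^{\binom{k+1}2}
\frac{\theta(\mu(st)^L)\,(q^{-n};q)_j}{\theta(s^{j-L})\,(q;q)_n\,(s;s)_k}\\
&\times\frac{(\gamma rs^jt/q;rt/q)_j\,(\sigma rs^{1-j}/q;rs/q)_j}{(\gamma rs^Lt/q;rt/q)_n\,(\sigma rs^{1-L}/q;rs/q)_n}\,
\big(\mu q^j(st/q)^{n+1};st/q\big)_{k-1}\\
&\times\big(\gamma q^j(rst/q^2)^{j+1};rst/q^2\big)_{n-j-1}\,(\sigma q^{-j}r^{j+1};r)_{n-j-1}\,(\mu s^Lt^{j+1};t)_{n-j-1}.
\end{aligned}
$$
Set $R(j,n,L)=\Delta_nM_n$. When $n=j$, the factor $\theta(s^{j-L})$ is cancelled before evaluation.

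The expansion [GS, (3.26)] states that, if $C_{j,0}=1$ for all $j$, then
$$
\sum_{j\ge0}A_jB_j\frac{(xw)^j}{(q;q)_j}
=\sum_{0\le j\le n\le L}R(j,n,L)\,A_jB_LC_{j,L-j}\frac{w^jx^L}{(q;q)_j}.
$$
We assume that $(B_L)$ has finite support or, more generally, that the triple sum converges absolutely. It then suffices to show that $\sum_{n=j}^LR(j,n,L)=\delta_{j,L}$.

For $L=j$ all factors cancel, by $(y;\rho)_{-1}=1/\theta(y/\rho)$ and $(q^{-j};q)_j=(-1)^jq^{-\binom{j+1}2}(q;q)_j$.

For $L>j$, put
$$
\begin{aligned}
u_n&=\theta\big(\gamma q^j(rst/q^2)^n,\ \sigma q^{-j}r^n,\ s^{n-L},\ \mu s^Lt^n\big),\\
v_n&=\theta\big(q^{n-j},\ \mu q^j(st/q)^n,\ \gamma s^L(rt/q)^n,\ \sigma s^{-L}(rs/q)^n\big).
\end{aligned}
$$
Identity (5) with $a=\gamma(rst/q)^n$ gives $\Delta_n=u_n-v_n$. For $j\le n<L$, cancelling common factors gives
$$
\frac{M_{n+1}v_{n+1}}{M_nu_n}
=-\frac{q^{j}}{s^{k}}\cdot\frac{\theta(q^{-n-1},\,s^k,\,q^{n+1-j})}{\theta(q^{n+1},\,s^{-k},\,q^{j-n-1})}=1,
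$$
where the last step is (1). Hence the sum telescopes to $u_LM_L-v_jM_j$. This is zero, since $u_L$ and $v_j$ both contain the factor $\theta(1)=0$.
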